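\documentclass[10pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\dd}{\,\textnormal{d}}
\newcommand{\Hp}{\mathcal H^{1,2}(\A,\A^\ast)}
\newcommand{\Hcl}{\overline{\mathcal H}^{1,2}(\A,\A^\ast)}
\newcommand{\Hid}{\mathcal H_{\mathrm{Id}}^{1,2}(\A,\A^\ast)}
\newcommand{\Rp}{\mathcal R^{1,2}(\A,\A^\ast)}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[Radial symmetry for the weighted Dirichlet energy]
{A short proof of radial symmetry for the weighted Dirichlet energy}
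\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koski and Onninen proved that, for a nondecreasing radial weight, the weighted
Dirichlet energy has a radial minimizer among the limits of Sobolev
homeomorphisms between planar annuli. We give a short, self-contained proof,
which consists of completing one square in each Fourier mode. It also shows that
the minimizer is unique up to a rotation. Their two results on general weights,
for thin targets and for a fixed outer boundary, follow from the same identity in
a few lines each.
\end{abstract}

\maketitle

\section{Introduction}

A basic extremal problem of geometric function theory asks for the least
distorted mapping between two annuli
\[
\A=\{z\in\C\colon r<\abs z<R\}
\quad\text{and}\quad
\A^\ast=\{z\in\C\colon r_\ast<\abs z<R_\ast\},
\]
where $0<r<R$ and $0<r_\ast<R_\ast$. If the distortion is measured by an
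integral mean, then passing to the inverse mapping turns this into a problem for
a Dirichlet integral~\cite{AIMO,AIM}. Our subject is the weighted version
\[
\ee_\lambda[h]=\int_\A\abs{Dh(z)}^2\,\lambda(\abs z)\dd z ,
\]
in which $\lambda\colon[r,R]\to(0,\infty)$ is continuous and $\abs{Dh}$ is the
Hilbert--Schmidt norm.

Let $\Hp$ consist of the homeomorphisms of $\A$ onto $\A^\ast$ that belong to
$\W^{1,2}(\A,\C)$ and keep both the orientation and the order of the boundary
circles. Its radial members, those of the form $H(\abs z)z/\abs z$, make up
$\Rp$. Injectivity may be lost along a minimizing sequence, so minimizers are
sought in the class $\Hcl$ of weak $\W^{1,2}$-limits of sequences in $\Hp$.
This class coincides with the strong closure~\cite{IOlim}, although we shall
not need that fact. The symmetry of the data suggests the following question,
posed by Iwaniec, Onninen and Radice~\cite{IOR}.

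\begin{question}
Is it true that
\begin{equation}\label{eq:question}
\inf_{\Hp}\ee_\lambda=\inf_{\Rp}\ee_\lambda\ ?
\end{equation}
\end{question}

For $\lambda\equiv1$ the answer is yes, by the method of free
Lagrangians~\cite{AIM,IOan}. The radial problem for a general weight was solved
in~\cite{IOR}. Koski and Onninen~\cite{KO} then settled the question for
nondecreasing weights. We reprove their theorem, with uniqueness included in the
statement.

\begin{theorem}\label{thm:main}
Let $\lambda\colon[r,R]\to(0,\infty)$ be continuous and nondecreasing. Then the
minimum of $\ee_\lambda$ over $\Hcl$ is attained at a radial mapping $h_\circ$,
the only minimizers are the rotations $e^{i\alpha}h_\circ$, and
\eqref{eq:question} holds. There is an increasing function
$m_\lambda\colon(0,\infty)\to(0,\infty)$ such that $h_\circ$ is a homeomorphism
if and only if $R_\ast/r_\ast\ge m_\lambda(R/r)$.
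\end{theorem}

The proof in~\cite{KO} starts from the radial theory of~\cite{IOR} and reduces
to diffeomorphisms by an approximation theorem. It then combines the
isoperimetric inequality, a free Lagrangian containing the Jacobian, and a
Cauchy--Schwarz estimate along rays. These are balanced by an auxiliary
function, whose monotonicity requires a case analysis and a computation with the
derivative of $\lambda$.

None of these steps is needed here. The energy splits into Fourier modes, and we
complete a square in the $n$-th mode with a multiplier that is \emph{affine in
$n$}. For such a multiplier the boundary terms add up to a quantity that is the
same for all competitors. The multiplier is chosen to be exact for $n=0$ and
$n=1$. The remainder, being quadratic in $n$, is then a multiple of $n(n-1)$,
and so a single scalar inequality controls all the modes at once.

Several ingredients are borrowed. Completing a square by means of a Riccati
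equation is Legendre's classical device. The function $\Phi$ below comes
from~\cite{IOR}. The length estimate on the collapsed ring is the one used
in~\cite{KO}, and our Step~1 is a barrier argument like their Observation~3.
The expression of the degree by Fourier coefficients is well known~\cite{Br}.
Berlyand and Mironescu~\cite{BM} used it to minimize the unweighted energy on an
annulus among maps with unimodular boundary values of degree one; see the
account in~\cite[Section~1]{HR}. The factor $n(n-1)$ also occurs in the work of
Iwaniec, Kovalev and Onninen on the Nitsche conjecture~\cite[Section~3.1]{IKO}.
What we add is the affine multiplier, which makes explicit solutions of the mode
equations unnecessary and therefore accommodates a weight.

Monotonicity of $\lambda$ enters only through the scalar inequality just
mentioned. For thin targets that inequality is automatic, and we recover a
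second result of~\cite{KO}.

\begin{theorem}\label{thm:thin}
For every continuous $\lambda\colon[r,R]\to(0,\infty)$ there is a number $g>1$,
depending only on $\lambda$, $r$ and $R$, such that \eqref{eq:question} holds
whenever $R_\ast/r_\ast\le g$.
\end{theorem}

\subsection{Prescribed values on the outer boundary}
Let $\Hid$ consist of those $h\in\Hp$ that extend continuously to the circle
$\abs z=R$ and equal $R_\ast z/R$ there. The last result of~\cite{KO} is proved
there by the methods of~\cite{KOp}. Here it is the case $n=1$ of our identity.

\begin{theorem}\label{thm:fixed}
For every continuous $\lambda\colon[r,R]\to(0,\infty)$,
\[
\inf_{\Hid}\ee_\lambda=\inf_{\Rp}\ee_\lambda .
\]
\end{theorem}

\section{The radial mapping and the threshold $m_\lambda$}\label{sec:radial}

We use the coordinates $z=re^{t+i\theta}$, $0<t<T=\log(R/r)$, and write
$\lambda(t)$ for $\lambda(re^t)$. A dot denotes the $t$-derivative, and
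$\norm{\cdot}$ is the $L^2$-norm with respect to $\textnormal d\theta/2\pi$.
Thus
\[
\frac1{2\pi}\ee_\lambda[h]
=\int_0^T\lambda\big(\norm{h_t}^2+\norm{h_\theta}^2\big)\dd t .
\]

Consider the linear system
\begin{equation}\label{eq:system}
\dot U=P/\lambda,\qquad \dot P=\lambda U .
\end{equation}
Its coefficients are positive. Hence, if the values of $U$ and $P$ at some point
are nonnegative and not both zero, then $U$ and $P$ are positive and strictly
increasing to the right of that point. Let $U_b$ be the first component of the
solution with data $(1,0)$ at $t=b$, and $V$ that of the solution with data
$(0,1)$ at $t=0$. Keeping $r$ fixed, continue $\lambda$ as a constant for $t>T$
and put
\[
m_\lambda(x)=U_0(\log x)\quad\text{for }x\ge1 .
\]
The values for $x<1$ play no role, and we set $m_\lambda(x)=x$ there. This
function is increasing, and $m_\lambda(R/r)=U_0(T)$. For $\lambda\equiv1$ it
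gives the Nitsche bound $\frac12(R/r+r/R)$.

We choose $t_0\in[0,T)$ and $\kappa\ge0$ such that
\begin{equation}\label{eq:choice}
U_{t_0}(T)+\kappa V(T)=R_\ast/r_\ast,\qquad \kappa t_0=0 .
\end{equation}
If $R_\ast/r_\ast\ge U_0(T)$, this is possible with $t_0=0$, because $V(T)>0$.
Otherwise it is possible with $\kappa=0$ and $t_0>0$, because $U_b(T)$ is
continuous in $b$ and $U_T(T)=1$. Define
\[
h_\circ=H(t)e^{i\theta},\qquad
H=\begin{cases}
r_\ast&\text{on }[0,t_0],\\
r_\ast(U_{t_0}+\kappa V)&\text{on }[t_0,T].
\end{cases}
\]
On $[t_0,T]$ the function $H$ increases strictly from $r_\ast$ to $R_\ast$. So
$h_\circ$ is a homeomorphism precisely when $t_0=0$, that is, when
$R_\ast/r_\ast\ge m_\lambda(R/r)$. In every case the strictly increasing
profiles $(1-\varepsilon)H+\varepsilon\big(r_\ast+(R_\ast-r_\ast)t/T\big)$ show
that $h_\circ$ is a strong $\W^{1,2}$-limit of mappings in $\Rp$. Therefore
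\begin{equation}\label{eq:approx}
h_\circ\in\Hcl\qquad\text{and}\qquad
\inf_{\Rp}\ee_\lambda\le\ee_\lambda[h_\circ].
\end{equation}

On $[t_0,T]$ let $\Phi=\lambda\dot H/H$. By \eqref{eq:system}, this function is
continuously differentiable and satisfies
\begin{equation}\label{eq:Phi}
\lambda\dot\Phi=\lambda^2-\Phi^2,\qquad\Phi(t_0)=\kappa .
\end{equation}
Also $\lambda(\dot H^2+H^2)$ is the derivative of $\Phi H^2$ there, whence
\begin{equation}\label{eq:energy}
\frac1{2\pi}\ee_\lambda[h_\circ]
=r_\ast^2\int_0^{t_0}\lambda\dd t+\Phi(T)R_\ast^2-\kappa r_\ast^2 .
\end{equation}

\section{Fourier coefficients}

Expand $h\in\W^{1,2}(\A,\C)$ as $h=\sum_{n\in\Z}a_n(t)e^{in\theta}$. The
coefficients are absolutely continuous on $[0,T]$, their values at the endpoints
are the Fourier coefficients of the traces of $h$, and
\[
\norm{h_t}^2+\norm{h_\theta}^2
=\sum_n\big(\abs{\dot a_n}^2+n^2\abs{a_n}^2\big)
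\quad\text{for a.e. }t .
\]
The next lemma records everything that we use about a competitor. It merely
expresses that $h$ winds once around the hole of $\A^\ast$ and respects the
boundary circles.

\begin{lemma}\label{lem:fourier}
If $h\in\Hcl$, then $\norm{h_\theta}\ge r_\ast$ for almost every $t$, and
\begin{equation}\label{eq:boundary}
\sum_n\abs{a_n(0)}^2=r_\ast^2,\qquad
\sum_n\abs{a_n(T)}^2=\sum_n n\abs{a_n(T)}^2=R_\ast^2 ,
\end{equation}
where all the series converge absolutely.
\end{lemma}

\begin{proof}
A mapping in $\Hp$ satisfies $r_\ast\le\abs h\le R_\ast$, its traces at $t=0$
and $t=T$ have moduli $r_\ast$ and $R_\ast$, and its winding number is
\begin{equation}\label{eq:winding}
\frac1{2\pi}\int_0^{2\pi}\im\frac{h_\theta}{h}\dd\theta=1
\quad\text{for a.e. }t .
\end{equation}
These properties pass to weak limits. Indeed, along a weakly convergent sequence
the mappings, their reciprocals and their traces converge strongly in $L^2$, so
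we may take the limit in \eqref{eq:winding} after integrating over any
$t$-interval. Now \eqref{eq:winding} gives $1\le\norm{h_\theta}/r_\ast$, and
Parseval's formula gives the two sums without the factor $n$.

The derivative of $n\abs{a_n}^2$ is bounded in modulus by
$\abs{\dot a_n}^2+n^2\abs{a_n}^2$, and these bounds have summable integrals.
Hence the series $S(t)=\sum n\abs{a_n(t)}^2$, which converges absolutely for
almost every $t$, does so uniformly on $[0,T]$. For almost every $t$, Parseval's
formula and \eqref{eq:winding} yield
\[
\abs{R_\ast^2-S(t)}
=\bigg|\frac1{2\pi}\int_0^{2\pi}\big(R_\ast^2-\abs h^2\big)
\im\frac{h_\theta}{h}\dd\theta\bigg|
\le\frac{2R_\ast}{r_\ast}\norm{h(T,\cdot)-h(t,\cdot)}\,\norm{h_\theta}.
\]
Since $h_t\in L^2$, the right side is at most $C\sqrt{T-t}\,\norm{h_\theta}$.
The function $\norm{h_\theta}^2$ is integrable and $1/(T-t)$ is not, so the
continuity of $S$ forces $S(T)=R_\ast^2$.
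\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

By Section~\ref{sec:radial}, it remains to show that
$\ee_\lambda[h]\ge\ee_\lambda[h_\circ]$ for every $h\in\Hcl$, with equality only
for the rotations of $h_\circ$. On $[t_0,T]$ put
\[
\Psi(t)=\frac{\kappa}{1+\kappa\int_{t_0}^t\lambda(\tau)^{-1}\dd\tau}\ge0,
\qquad\delta=\Phi-\Psi .
\]
Then $\lambda\dot\Psi=-\Psi^2$, and \eqref{eq:Phi} becomes
\begin{equation}\label{eq:delta}
\lambda\dot\delta=\lambda^2-\delta^2-2\Psi\delta,\qquad\delta(t_0)=0 .
\end{equation}

\medskip\noindent\textbf{Step 1. We have $0\le\delta\le\lambda$.}
At each zero of $\delta$ we have $\dot\delta=\lambda>0$, so $\delta\ge0$. Given
$t$, let $\sigma$ be a point where $\delta$ attains its maximum over $[t_0,t]$.
Then $\dot\delta(\sigma)\ge0$, and \eqref{eq:delta} gives
$\delta(\sigma)\le\lambda(\sigma)$. Hence
\[
\delta(t)\le\delta(\sigma)\le\lambda(\sigma)\le\lambda(t).
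\]
The last inequality is our only use of the monotonicity of $\lambda$.

\medskip\noindent\textbf{Step 2. Completing the square.}
For $n\in\Z$ let $p_n=\Psi+n\delta$. The equations for $\Psi$ and $\delta$ give
\[
\lambda\dot p_n+p_n^2=n\lambda^2+n(n-1)\delta^2
=n^2\lambda^2-n(n-1)(\lambda^2-\delta^2).
\]
The derivative of $p_n\abs{a_n}^2$ is
$\dot p_n\abs{a_n}^2+2p_n\re(\overline{a_n}\,\dot a_n)$. Consequently, almost
everywhere on $[t_0,T]$,
\begin{equation}\label{eq:square}
\begin{split}
\lambda\big(\abs{\dot a_n}^2+n^2\abs{a_n}^2\big)
-\frac{\textnormal d}{\textnormal dt}\big(p_n\abs{a_n}^2\big)
&=\frac{\abs{\lambda\dot a_n-p_na_n}^2}{\lambda}\\
&\quad+n(n-1)\,\frac{\lambda^2-\delta^2}{\lambda}\,\abs{a_n}^2 .
\end{split}
\end{equation}
Both terms on the right are nonnegative, by Step~1 and because $n$ is an
integer.

\medskip\noindent\textbf{Step 3. Summing over the modes.}
Integrate \eqref{eq:square} over $[t_0,T]$ and sum over $n$. Since
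$p_n(t_0)=\kappa$, and either $\kappa=0$ or $t_0=0$, the relations
\eqref{eq:boundary} give
\begin{align*}
\int_{t_0}^T\lambda\big(\norm{h_t}^2+\norm{h_\theta}^2\big)\dd t
&\ge\sum_n\big(\Psi(T)+n\delta(T)\big)\abs{a_n(T)}^2
-\kappa\sum_n\abs{a_n(t_0)}^2\\
&=\Phi(T)R_\ast^2-\kappa r_\ast^2 .
\end{align*}
On the remaining interval, Lemma~\ref{lem:fourier} gives
\begin{equation}\label{eq:collapsed}
\int_0^{t_0}\lambda\big(\norm{h_t}^2+\norm{h_\theta}^2\big)\dd t
\ge r_\ast^2\int_0^{t_0}\lambda\dd t .
\end{equation}
Adding the two estimates and comparing with \eqref{eq:energy}, we obtain
$\ee_\lambda[h]\ge\ee_\lambda[h_\circ]$. Together with \eqref{eq:approx}, this
also proves \eqref{eq:question}.

\medskip\noindent\textbf{Step 4. The case of equality.}
If $\ee_\lambda[h]=\ee_\lambda[h_\circ]$, then both terms on the right of
\eqref{eq:square} vanish for every $n$. In particular
$\lambda\dot a_n=p_na_n$, so a coefficient that vanishes at one point of
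$[t_0,T]$ vanishes on the whole interval. Since $\delta<\lambda$ near $t_0$,
this happens for all $n\ne0,1$. Then \eqref{eq:boundary} gives $a_0(T)=0$ and
$\abs{a_1(T)}=R_\ast$. As $p_1=\Phi=\lambda\dot H/H$, we conclude that
$h=e^{i\alpha}h_\circ$ for $t\ge t_0$, with some real constant $\alpha$.
Equality in \eqref{eq:collapsed} forces $h_t=0$ for $t<t_0$, so the same formula
holds there. \qed

\section{Proof of Theorem \ref{thm:thin}}

Choose $b\in(0,T)$ with $\int_b^T\lambda\dd t\le\min\lambda$, and let
$g=U_b(T)>1$. If $R_\ast/r_\ast\le g$, then \eqref{eq:choice} can be satisfied
with $\kappa=0$ and $t_0\ge b$. As before $\delta\ge0$, so \eqref{eq:delta}
gives $\dot\delta\le\lambda$. Hence
$\delta\le\int_b^T\lambda\dd t\le\min\lambda$. This replaces Step~1, and Steps~2
and~3 apply unchanged. \qed

\section{Proof of Theorem \ref{thm:fixed}}

If $h\in\Hid$, then $a_1(T)=R_\ast$. For $n=1$ the last term of
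\eqref{eq:square} is absent, whatever the weight. Discarding all the other
modes, we get
\[
\int_{t_0}^T\lambda\big(\norm{h_t}^2+\norm{h_\theta}^2\big)\dd t
\ge\Phi(T)R_\ast^2-\kappa\abs{a_1(t_0)}^2
\ge\Phi(T)R_\ast^2-\kappa r_\ast^2 ,
\]
where we used \eqref{eq:boundary} and $\kappa t_0=0$. Adding
\eqref{eq:collapsed} gives $\ee_\lambda[h]\ge\ee_\lambda[h_\circ]$. The theorem
now follows from \eqref{eq:approx} and the inclusion $\Rp\subset\Hid$. \qed

\begin{thebibliography}{99}

\bibitem{AIM}
K.~Astala, T.~Iwaniec and G.~Martin,
\emph{Deformations of annuli with smallest mean distortion},
Arch. Ration. Mech. Anal. \textbf{195} (2010), 899--921.

\bibitem{AIMO}
K.~Astala, T.~Iwaniec, G.~Martin and J.~Onninen,
\emph{Extremal mappings of finite distortion},
Proc. London Math. Soc. (3) \textbf{91} (2005), 655--702.

\bibitem{BM}
L.~Berlyand and P.~Mironescu,
\emph{Ginzburg--Landau minimizers in perforated domains with prescribed degrees},
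unpublished preprint.

\bibitem{Br}
H.~Brezis,
\emph{Degree theory: old and new},
in: Topological Nonlinear Analysis II, Birkh\"auser, Boston, 1997, 87--108.

\bibitem{HR}
L.~Hauswirth and R.~Rodiac,
\emph{Harmonic maps with prescribed degrees on the boundary of an annulus and
bifurcation of catenoids}, arXiv:1503.03648.

\bibitem{IKO}
T.~Iwaniec, L.~V.~Kovalev and J.~Onninen,
\emph{The Nitsche conjecture},
J. Amer. Math. Soc. \textbf{24} (2011), 345--373; arXiv:0908.1253.

\bibitem{IOan}
T.~Iwaniec and J.~Onninen,
\emph{$n$-Harmonic mappings between annuli: the art of integrating free
Lagrangians}, Mem. Amer. Math. Soc. \textbf{218} (2012), no.~1023.

\bibitem{IOlim}
T.~Iwaniec and J.~Onninen,
\emph{Limits of Sobolev homeomorphisms},
J. Eur. Math. Soc. \textbf{19} (2017), 473--505.

\bibitem{IOR}
T.~Iwaniec, J.~Onninen and T.~Radice,
\emph{The Nitsche phenomenon for weighted Dirichlet energy},
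Adv. Calc. Var. \textbf{13} (2020), 301--323.

\bibitem{KOp}
A.~Koski and J.~Onninen,
\emph{Radial symmetry of $p$-harmonic minimizers},
Arch. Ration. Mech. Anal. \textbf{230} (2018), 321--342.

\bibitem{KO}
A.~Koski and J.~Onninen,
\emph{Radial symmetry of minimizers to the weighted Dirichlet energy},
Proc. Roy. Soc. Edinburgh Sect.~A, published online 2020; arXiv:1904.08213.

\end{thebibliography}

\end{document}
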